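\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{nntheorem}{Theorem}
\newtheorem*{nnproposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tp}{T_{\mathrm{poly}}}
\newcommand{\Dp}{D_{\mathrm{poly}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\At}{\mathbb{A}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\pr}{pr}
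\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\id}{id}

\title{The Homotopy Class of the Global Formality in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kraft and Schnitzer showed that the homotopy class of the globalized Kontsevich
formality is independent of the covariant derivative. We study the remaining
choice, that of the formality on $\R^d$ which is globalized, working with
polydifferential morphisms and homotopies. The class is independent of this
choice as well if and only if $d\le 2$. For $d\le2$ we classify all
formalities and show that exactly one class is natural. On every manifold of
dimension $d\ge3$ the class determines the image of the underlying
Grothendieck--Teichm\"uller element in the abelianization, but in no dimension
does it determine the element itself.
\end{abstract}

\tableofcontents

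\section{Introduction}

Kontsevich \cite{K03} constructed an $L_\infty$-quasi-isomorphism $K$ from the
polyvector fields $\Tp(\R^d)$ to the polydifferential operators $\Dp(\R^d)$.
To pass to a manifold $M$, following him or Dolgushev \cite{D05}, one makes two
choices. The first is a globalization datum $\varphi$, for instance a
torsion-free covariant derivative. The second is a formality $U$ on $\R^d$ with
suitable invariance properties, which we call admissible. We denote the result
by
\[
 U_\varphi\colon \Tp(M)\longrightarrow \Dp(M).
\]
The main theorem of Kraft and Schnitzer \cite{KS} states that
$K_\varphi$ and $K_{\varphi'}$ are homotopic for any two of Dolgushev's data.
It refines a result on the induced maps on Poisson structures
\cite[Theorem~2.6]{BDW}.

In this paper we vary both choices. Every degree zero cocycle $\sigma$ of
Kontsevich's graph complex yields an admissible formality
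$K^\sigma=K\circ\exp\sigma$, see \cite{K97,Jost}, and the classes of these
cocycles form the Grothendieck--Teichm\"uller Lie algebra $\grt$ \cite{W15}.
For formalities and homotopies given by graph formulas valid in all dimensions
at once, Dolgushev \cite{D11} proved that the $K^\sigma$ represent all homotopy
classes, one for each element of $\grt$. See \cite{W14} for the corresponding
stable cohomology. These results do not decide what happens on a given
manifold, since a homotopy may use identities that hold only in its dimension.

The closest results in a fixed dimension that we know of are the following.
Dolgushev, Rogers and Willwacher \cite{DRW} proved, as predicted in \cite{K99},
that the generator of $\grt$ of loop order $k$ acts on the cohomology of
polyvector fields of an algebraic variety through the $k$-th component of the
Chern character. This invariant vanishes once $k$ exceeds the dimension. In
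dimension two, the flows on Poisson structures given by the first four graph
cocycles have been shown to be trivial by explicit computation
\cite{K97,Bou,KJS}.

Throughout, morphisms and homotopies are polydifferential. Write $c_k(\sigma)$
for the coefficient in $\sigma$ of the wheel with $k$ spokes. Our main result
combines Theorems~\ref{thm:surfaces} and~\ref{thm:main}.

\begin{nntheorem}
Let $M$ be a manifold of dimension $d\ge1$ with globalization data
$\varphi,\varphi'$.
\begin{enumerate}
\item If $d\le2$, then $U_\varphi\sim U'_{\varphi'}$ for all admissible $U,U'$.
The homotopy classes of all formalities on $M$ form a torsor over an extension
of $H^1(M,\R)$ by $H^2(M,\R)$, and there is exactly one way to select a class
naturally with respect to local diffeomorphisms.
\item If $d\ge3$ and $K^\sigma_\varphi\sim K^{\sigma'}_{\varphi'}$, then
$c_k(\sigma)=c_k(\sigma')$ for all odd $k\ge3$.
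\item For every $d$ there is a cocycle $\sigma$ with $[\sigma]\ne0$ in $\grt$
and $K^\sigma_\varphi\sim K_{\varphi'}$.
\item There is an ideal $\mathfrak n_d\subseteq\grt$, depending only on $d$,
such that $K^\sigma_\varphi\sim K^{\sigma'}_{\varphi'}$ implies
$[\sigma]-[\sigma']\in\mathfrak n_d$. The converse holds if $d\le3$ or if $M$
has a parallelizable finite covering.
\end{enumerate}
\end{nntheorem}

So the theorem of \cite{KS} extends to independence of all choices exactly in
dimensions one and two. By the recently proved Deligne--Drinfeld conjecture
\cite{OAI,W26}, the conclusion of (2) means that $[\sigma]$ and $[\sigma']$
agree in the abelianization of $\grt$. This reformulation is our only use of
that theorem.

The proof rests on a computation of Gelfand--Fuks cohomology outside the stable
range. Let $C_d$ be the Chevalley--Eilenberg complex of the polyvector fields
that vanish to second order at the origin of $T^*[1]\R^d$.
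Propositions~\ref{prop:two} and~\ref{prop:three} give:

\begin{nnproposition}
One has $H^2(C_2)=0$. A graph cocycle with a non-zero wheel coefficient is not
exact in $C_3$.
\end{nnproposition}

Both statements use that, by a cohomological form of Darboux's theorem, the
relevant classes are supported where the Poisson structure vanishes. In
dimension two this leaves no room for them. In dimension three we compute a
residue at the Lie--Poisson structure of $\mathfrak{so}(3)$, in the spirit of
Baum and Bott \cite{BB}. The idea that wheels produce Chern characters is taken
from \cite{K99,DRW}.

Section~\ref{sec:prelim} translates homotopies between formalities into
statements about $C_d$. Section~\ref{sec:GF} contains the cohomological
results, and Section~\ref{sec:glob} applies them to the globalization. There we
also check that Kontsevich's and Dolgushev's procedures give the same class, as
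expected in \cite{KS}. Section~\ref{sec:final} lists what remains open.

\section{Preliminaries: Local Cochains and Graph Cocycles}
\label{sec:prelim}

\subsection{Formalities as Maurer--Cartan Elements}

We work over $\R$. A multilinear map on $\Tp(M)$ with values in $\Tp(M)$ or
$\Dp(M)$ is \emph{local} if it is a polydifferential operator of locally
bounded order. In the second case this refers to the polyvector fields and the
function arguments together. Local cochains form a subalgebra of the
convolution DGLA of \cite[Section~3.1]{KS}, complete for the filtration by
arity. Its Maurer--Cartan elements are the local $L_\infty$-morphisms, and
$F\sim F'$ means that $F$ and $F'$ are homotopy equivalent in this subalgebra.
They are then also homotopic in the sense of \cite{KS}. A \emph{formality} on
$M$ is a local $L_\infty$-morphism $F\colon\Tp(M)\to\Dp(M)$ such that $F_1$
differs from the Hochschild--Kostant--Rosenberg (HKR) map by the Hochschild
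coboundary of a local cochain.

We use the Goldman--Millson theorem in the following form
\cite[Theorem~1.1]{DR}. Let $L=\mathcal F^1L$ and $L'=\mathcal F^1L'$ be
$L_\infty$-algebras with complete descending filtrations. A filtered
$L_\infty$-morphism $L\to L'$ whose linear part is a quasi-isomorphism on the
associated graded induces a bijection on homotopy classes of Maurer--Cartan
elements.

Let $Q$ be the codifferential given by the Schouten bracket. We regard cochains
with values in $\Tp(M)$ as coderivations, with differential $\delta=[Q,\cdot]$.
Let $\mathfrak z$ be the pronilpotent Lie algebra of local cocycles of degree
zero and arity at least two, and let $\mathfrak b\subseteq\mathfrak z$ be the
ideal of coboundaries. Set $\mathfrak a(M)=\mathfrak z/\mathfrak b$.

\begin{lemma}\label{lem:torsor}
Let $F$ be a formality on $M$. Then $\theta\mapsto F\circ\exp\theta$ induces a
bijection from $\mathfrak a(M)$ to the set of homotopy classes of formalities.
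The same holds if locality is dropped everywhere.
\end{lemma}

\begin{proof}
The HKR map is a $C^\infty(M)$-linear homotopy equivalence, with homotopies
that do not raise the order. Hence composition with $F_1$ is a
quasi-isomorphism on the cochains of each arity. It is the linear part of the
filtered $L_\infty$-morphism $\Phi\mapsto F\circ\Phi$ between the convolution
algebras. By the Goldman--Millson theorem, the classes of formalities therefore
correspond to the classes of $L_\infty$-endomorphisms $\Phi$ of $\Tp(M)$ with
$\Phi_1=\id$. These endomorphisms form the group $\exp\mathfrak z$.

A homotopy between them is a path with $\dot\Phi=Q\Lambda+\Lambda Q$, where
$\Lambda(t)$ is a coderivation along $\Phi(t)$. With $\mu=\Phi^{-1}\Lambda$
this reads $\dot\Phi=\Phi\circ\delta\mu$. Since $Q$ has arity two, we have
$\delta\mu\in\mathfrak b$, and thus $\Phi(0)^{-1}\Phi(1)\in\exp\mathfrak b$.
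Conversely, $\Phi\circ\exp(t\,\delta\mu)$ is a homotopy.
\end{proof}

\subsection{Reduction to Gelfand--Fuks Cohomology}

Let $\mathcal O=\R[x_1,\dots,x_d,\xi_1,\dots,\xi_d]$, with $x_i$ of degree $0$
and $\xi_i$ of degree $1$, be the algebra of polynomial polyvector fields. Its
Schouten bracket $\{\cdot,\cdot\}$ has degree $-1$. Let $\m$ be the ideal
generated by the variables $z=(x,\xi)$. Then $\m^2$ is a Lie subalgebra. Its
Chevalley--Eilenberg algebra $C_d$ is the free graded commutative algebra on
the coefficients of a generic element $S$ of $\m^2$ of total degree two, with
\[
 \delta S=-\tfrac12\{S,S\}.
\]
Thus the generator dual to $x^\alpha\xi^J$ has degree $2-|J|$. For a
subalgebra $\g\subseteq\m^2$ we define $C(\g)$ in the same way. For a
finite-dimensional $\m^2$-module $N$, such as $\m^a/\m^b$, let
$C_d(N)=C_d\otimes N^*$ be the complex with coefficients in $N^*$.

We need further additive gradings, all preserved by $\delta$. The monomial
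$x^\alpha\xi^J$ and its dual, in $C_d$ or in $N^*$, have
\begin{itemize}
\item \emph{excess} $|\alpha|+|J|-2$;
\item \emph{$x_i$-weight} $\alpha_i-1$ if $i\in J$, and $\alpha_i$ otherwise.
\end{itemize}
The sum of the $x_i$-weights is the \emph{Euler weight}. The $x_i$-weight is
measured by the action of $x_i\xi_i$, so by Cartan's formula the parts of
non-zero $x_i$-weight are acyclic. This also holds after inverting generators
of degree zero.

Now consider local cochains with values in $\Tp(M)$, including those of arity
zero. We raise their degree by two, so that elements of $\mathfrak z$ have
degree two, and we call
\[
 w=\text{arity}-\text{degree}
\]
the \emph{weight}. It is preserved by $\delta$. The cochains of weight $w$ form
a complex $\mathcal C_w$ of sheaves of $C^\infty$-modules, and
\begin{equation}\label{eq:aM}
 \mathfrak a(M)=\prod_{w\ge0}H^2\bigl(\mathcal C_w(M)\bigr).
\end{equation}
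The next lemma is an instance of the standard Gelfand--Fuks reduction, compare
\cite{Fuks,W14}.

\begin{lemma}\label{lem:GF}
On a coordinate ball $V$, the local cochains of bounded order form the complex
\[
 \Omega(T^*[1]V)\otimes\R[c]\otimes C_d ,
\]
where $\Omega$ is the de Rham complex and $c$ is a cocycle of degree $2$ and
weight $-1$. In particular, the cohomology sheaves have stalk
$\R[c]\otimes H(C_d)$. An element of $C_d$ of Euler weight zero is exact as a
cochain on $\R^d$, with a local or an arbitrary primitive, if and only if it is
exact in $C_d$.
\end{lemma}

\begin{proof}
A local cochain is a function of $z$ and a polynomial in the derivatives
$S_I=\partial_I S(z)$ of a generic polyvector field $S$. Up to an overall sign,
$\delta$ is the derivation $\{S,\cdot\}-\mathcal E$, where $\mathcal Ez=0$ and
$\mathcal ES_I=\frac12\partial_I\{S,S\}$ with Koszul signs. The elements
$\delta z=\{S,z\}$ are the first derivatives of $S$ up to sign, so together
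with $z$ they generate the de Rham complex. For $|I|\ge2$, the summands of
$\mathcal ES_I$ that contain a first derivative of $S$ add up to $\{S,S_I\}$.
The remaining ones give the differential of $C_d$. The last generator
$S_\emptyset$ can be replaced by the cocycle
$c=S-\sum_i\xi_i\partial_{\xi_i}S$. This proves the decomposition, and the
Poincar\'e lemma gives the stalks.

Finally, take any cochain on $\R^d$, restrict its arguments to $\m^2$, evaluate
at $z=0$ and keep the component of Euler weight zero. In each arity that
component lies in a finite-dimensional subspace of $C_d$. This is a chain map
which fixes the elements of $C_d$ of Euler weight zero.
\end{proof}

\subsection{Graph Cocycles}

Kontsevich's graph complex \cite{K97,W15} consists of series of connected
graphs without loops or multiple edges, with all vertices of valence at least
three and with edges of odd degree. A graph acts on polyvector fields by
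placing one at each vertex, applying
$\sum_i(\partial_{x_i}\otimes\partial_{\xi_i}
+\partial_{\xi_i}\otimes\partial_{x_i})$ along each edge, and multiplying. This
action respects differentials and brackets. By a \emph{graph cocycle} we mean a
cocycle of degree zero. Its component of loop order $k\ge3$ consists of graphs
with $k+1$ vertices and $2k$ edges. This component defines a cocycle in $C_d$
of degree $2$, Euler weight $0$ and excess $2k-2$.

We use the following results.
\begin{itemize}
\item The degree zero graph cohomology is isomorphic to $\grt$, and loop order
corresponds to the grading of $\grt$ \cite{W15}.
\item For each odd $k\ge3$ there is a graph cocycle of loop order $k$ with
$c_k\neq0$ \cite[Section~9]{W15}.
\item The Lie algebra $\grt$ contains a free Lie algebra with one generator in
each odd loop order $k\ge3$ \cite{Brown}.
\end{itemize}

\begin{definition}
Let $\mathfrak n_d\subseteq\grt$ be the set of classes of graph cocycles all of
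whose components are exact in $C_d$.
\end{definition}

By Lemma~\ref{lem:GF}, $\mathfrak n_d$ is the kernel of
$\grt\to\mathfrak a(\R^d)$. It is therefore a closed graded ideal.

\section{Gelfand--Fuks Cohomology in Fixed Dimension}
\label{sec:GF}

\subsection{Localization at a Bivector}

Let $\g\subseteq\m^2$ be a subalgebra spanned by monomials, and let $N$ be a
finite-dimensional $\g$-module. Let $\pi\in\g$ be a monomial bivector with
$\{\pi,\pi\}=0$ and dual generator $t$. Filter $C(\g)[t^{-1}]\otimes N^*$ by
the number of generators other than $t^{\pm1}$ in the first factor. The part of
$\delta$ preserving this number is $t$ times the transposed action of $\pi$.
Hence the spectral sequence begins with
\begin{equation}\label{eq:E1}
 E_1=\R[t^{\pm1}]\otimes\Sym\bigl(H(\g/\R\pi,\ad\pi)^*[-1]\bigr)
 \otimes H(N,\pi)^*.
\end{equation}
A direct summand of the complex is acyclic if its $E_1$-term vanishes and its
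filtration is finite in each degree.

We write $y$ for the generic constant bivector, as well as for its
coefficients. There is one coefficient for $d=2$, and there are three,
$y_1,y_2,y_3$, for $d=3$.

\begin{lemma}\label{lem:darboux}
Let $d=2$ and $N=\R$, or let $d=3$ and $N=\m^a/\m^b$. After inverting any
non-empty set of coefficients of $y$, the complex $C_d(N)$ is acyclic in
positive excess.
\end{lemma}

\begin{proof}
By symmetry, assume that the generator $t$ dual to $\pi=\xi_1\xi_2$ is
inverted. The operator $\ad\pi$ preserves the excess and is a de Rham
differential in $x_1,x_2$. Its cohomology on $\mathcal O$ is $\R$ for $d=2$ and
$\R[x_3,\xi_3]$ for $d=3$. Since $\pi=\pm\{\pi,x_1\xi_1\}$, dividing by $\R\pi$
adds the class of $x_1\xi_1$.

In a monomial of fixed excess and degree, the number of generators other than
the coefficients of $y$ is bounded. Indeed, this is clear for generators of
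positive excess, and the others are odd or have degree two. For $d=2$ we may
thus apply \eqref{eq:E1} with $\g=\m^2$. The result is concentrated in excess
zero.

Let $d=3$, and write $y=t(\xi_1-u_2\xi_3)(\xi_2+u_1\xi_3)$. Let
$\g\subset\m^2$ be the stabilizer of the line $\R x_3\subset\m/\m^2$. It is
spanned by all monomials of $\m^2$ except $\xi_1\xi_3$, $\xi_2\xi_3$,
$x_1\xi_3$ and $x_2\xi_3$. Apply to the Maurer--Cartan element $S$ the gauge
transformation by the unipotent matrix in $GL_3(\R[u_1,u_2])$ which takes $y$
to $t\pi$. The result $S'$ has constant bivector part $t\pi$. Its
Maurer--Cartan equation then forces the coefficients of $x_1\xi_3$ and
$x_2\xi_3$ to vanish, so $S'$ takes values in $\g$. In the new frame,
$\delta u_1$ and $\delta u_2$ are, up to sign, the two generators which have
disappeared. Thus $u_i$, $\delta u_i$ and the coefficients of $S'$ are again
free generators, and we get an isomorphism of complexes
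\[
 C_3(N)[t^{-1}]\cong
 \R[u_1,u_2,\delta u_1,\delta u_2]\otimes
 \bigl(C(\g)[t^{-1}]\otimes N^*\bigr).
\]
Inverting further coefficients of $y$ only affects the first factor, which has
excess zero. It remains to treat the second.

The quotient $\m^2/\g$ is acyclic for $\ad\pi$. Hence \eqref{eq:E1} is built
from $t^{\pm1}$, from the dual of $x_1\xi_1$, and from duals of monomials
$x_3^i\xi_3^j$ with $j\le1$. For each of these the $x_3$-weight is at least the
excess, because $i-j\ge i+j-2$, and for $t^{\pm1}$ both vanish. So $E_1$ is
zero in positive excess and $x_3$-weight zero. The other $x_3$-weights are
acyclic by Cartan's formula.
\end{proof}

\subsection{Vanishing in Dimensions One and Two}

\begin{proposition}\label{prop:two}
For $d\le2$ one has $H^0(C_d)=\R$, $H^1(C_d)=\R$ and $H^2(C_d)=0$. The first
two groups have weight zero and are spanned by $1$ and by the divergence
$\sum_i\partial_{x_i}\partial_{\xi_i}S$.
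\end{proposition}

\begin{proof}
Note that $C_d$ has no elements of negative degree. For $d=1$ the generator
dual to $x\xi$ has Euler weight zero and all others have positive Euler weight,
which gives the claim.

Let $d=2$ and $C=C_2$. In excess zero we have the complex of the Lie algebra of
quadratic elements. Its Hochschild--Serre spectral sequence for $\gl_2$ begins
with $H(\gl_2)\otimes\R[y,b]^{\gl_2}$, where $b$ is the generic quadratic
function and has degree two. There is no invariant pairing between a symmetric
and an antisymmetric tensor. So the second factor is $\R$ in degrees below
four, and the cohomology in degrees at most two is that of $\gl_2$.

We have to show that $H^{\le2}(C)$ vanishes in positive excess. Let $t$ be the
coefficient of $y$. By Lemma~\ref{lem:darboux} it suffices to prove that $H^0$
and $H^1$ of $C[t^{-1}]/C$ vanish. Since $\delta t\in tC$, this complex has an
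exhaustive filtration with quotients
\[
 D_r=t^{-r}C/t^{-r+1}C=C(\mathfrak s)\otimes\R t^{-r},\qquad r\ge1,
\]
where $\mathfrak s$ is spanned by the monomials of $\m^2$ other than
$\xi_1\xi_2$. Let $u$ and $v$ be the generators dual to $\pi=x_1\xi_1\xi_2$ and
$x_2\xi_1\xi_2$.

\emph{The complex $D_r[u^{-1}]$ is acyclic.} We may restrict to $x_1$-weight
zero and to a fixed value of the grading $|\alpha|-1$, which $\delta$ also
preserves. This grading is non-negative on the generators of $C(\mathfrak s)$,
so the number of generators on which it is positive is bounded. The others are
$u$, $v$ and four odd generators. As $v$ has $x_1$-weight $-1$ and $u$ has
$x_1$-weight $0$, the exponent of $v$ is bounded too. Thus \eqref{eq:E1}
applies.

Now $\ad\pi$ preserves the degree $n$ in $x$, and it is acyclic on the part of
$\mathcal O$ with a given $n\ge1$. Indeed, $\{\pi,x_2\}=\pm x_1\xi_1$ shows
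that only $x_1$-weight zero matters. There a basis is exhausted by
\[
 x_2^n\longmapsto\pm n\,x_2^{n-1}x_1\xi_1,\qquad
 x_2^n\xi_2\longmapsto\pm n\,x_2^{n-1}x_1\xi_1\xi_2 .
\]
Removing the linear functions and dividing by $\R\pi$, we find that
$H(\mathfrak s/\R\pi,\ad\pi)$ has the basis $x_1\xi_2$, $x_1\xi_1$, $x_2\xi_2$,
with $x_1$-weights $1,0,0$. Since $t^{-r}$ has $x_1$-weight $r>0$, the term
$E_1$ vanishes in $x_1$-weight zero.

It follows at once that $H^0(D_r)=0$. Let $\phi\in D_r$ be a cocycle of degree
one, and write $\phi=\delta\lambda$ with $\lambda\in D_r[u^{-1}]$ of degree
zero. Choose $X\in\gl_2$ with $L_Xu=v$. By Cartan's formula,
$L_X\lambda=\iota_X\phi$ has no pole. If $\lambda$ had a pole of order
$n\ge1$ in $u$, then $L_X\lambda$ would have one of order $n+1$. Hence
$\lambda\in D_r$ and $H^1(D_r)=0$.
\end{proof}

This extends the computations of \cite{K97,Bou,KJS} to all graph cocycles.

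\begin{corollary}
For every homogeneous graph cocycle $\sigma$ there is a vector field $X(\pi)$,
given by a differential polynomial in $\pi$, such that
$\sigma(\pi,\dots,\pi)=\{\pi,X(\pi)\}$ for all bivector fields $\pi$ on $\R^2$.
\end{corollary}

\begin{proof}
Write $\sigma=\delta\lambda$ in $C_2$ and evaluate both sides, as local
cochains, at $S=\pi$.
\end{proof}

\subsection{A Residue in Dimension Three}

Let $d=3$. For a complex $E$ such as $C_3(N)$, which is a dg module over a dg
algebra containing $y_1,y_2,y_3$ and is free over $\R[y]$, consider the
augmented \v Cech complex
\[
 \check C(E)=\bigoplus_{I\subseteq\{1,2,3\}}E[y_I^{-1}]\,\vartheta_I .
\]
Here the $\vartheta_i$ are odd symbols of degree one, $y_I$ and $\vartheta_I$
are the products over $I$, and the differential is $\delta+\sum_i\vartheta_i$.
Let $\mathcal H$ be the quotient of $\R[y_1^{\pm1},y_2^{\pm1},y_3^{\pm1}]$ by
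the span of the monomials with some non-negative exponent, and put
$E_{\mathrm{loc}}=E\otimes_{\R[y]}\mathcal H$. The components $I=\emptyset$ and
$I=\{1,2,3\}$ give chain maps
\[
 E\xleftarrow{\ \pr\ }\check C(E)\xrightarrow{\ \tp\ }E_{\mathrm{loc}}[-3].
\]
The map $\tp$ is a surjective quasi-isomorphism, since $\mathcal H$ is the only
local cohomology group of $\R[y]$ at the origin. For $E=C_3(N)$ with
$N=\m^a/\m^b$, Lemma~\ref{lem:darboux} shows that $\pr$ is a quasi-isomorphism
in positive excess.

Let $\pi_0=x_1\xi_2\xi_3+x_2\xi_3\xi_1+x_3\xi_1\xi_2$ be the Lie--Poisson
structure of $\mathfrak{so}(3)$. Each $y+\pi_0$ is a translate of $\pi_0$ and
hence Poisson. So $S\mapsto y+\pi_0$ defines a morphism of dg algebras
$\rho\colon C_3\to\R[y]$, where $\R[y]$ has zero differential. It induces a
chain map from $C_3(N)_{\mathrm{loc}}$ to $\mathcal H\otimes N^*$, whose
differential is given by the action of $y+\pi_0$.

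We grade $N$ by the degree in $\xi$. Then $\mathcal H\otimes N^*$ is
concentrated in degrees $-3,\dots,0$, so \emph{it has no coboundaries in degree
$-3$}. For a cocycle $\phi\in C_3(N)$ of degree zero and positive excess we
therefore obtain a well-defined element
\[
 \Res\phi=\rho\bigl(\tp\tilde\phi\bigr)\in\mathcal H\otimes N^* .
\]
Here $\tilde\phi$ is any cocycle of the same degree and excess with
$\pr\tilde\phi=\phi$. The residue vanishes on coboundaries and is natural
in $N$.

The direct sum $\mathcal A=\bigoplus_{j\ge0}C_3(\m^j/\m^{j+1})$ is a dg
algebra. It equals $C_3[\eta]$, where $\eta_{x_i}$ and $\eta_{\xi_i}$ are dual
to $x_i$ and $\xi_i$. If $\chi,\phi\in\mathcal A$ are homogeneous cocycles of
degree zero, and $\phi$ and $\chi\phi$ have positive excess, then
$\chi\tilde\phi$ lifts $\chi\phi$. Thus
\begin{equation}\label{eq:mult}
 \Res(\chi\phi)=\rho(\chi)\Res\phi .
\end{equation}

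Let $S_2$ and $S_3$ be the quadratic and cubic parts of $S$, and let
\[
 \p=\m^2/\m^3=\R\langle x_i\xi_j\rangle\oplus\R\langle\xi_i\xi_j\rangle
 \oplus\R\langle x_ix_j\rangle
\]
be the periplectic Lie superalgebra, with even part $\gl_3$. The map
$z\mapsto\{S_3,z\}$ on $\m/\m^2$ is an element $\At$ of degree zero in
$\mathcal A\otimes\p$, the Atiyah cocycle. From $\delta S_3=-\{S_2,S_3\}$ and
the Jacobi identity we get $\delta\At=-\{S_2,\At\}$. Hence every invariant
polynomial $f$ on $\p$ yields a cocycle $f(\At)\in\mathcal A$ of degree zero.
We use
\[
 s_l(X)=\tfrac12\str_{\m/\m^2}(\ad X)^l ,\qquad X\in\p .
\]
On a diagonal matrix with eigenvalues $a_1,a_2,a_3$ this is $\sum_ia_i^l$ for
odd $l$ and zero for even $l$.

The element $\rho(\At)$ is given by $z\mapsto\{\pi_0,z\}$. It has no component
along the $x_ix_j$. Its component along the $\xi_i\xi_j$ has coefficients
$\pm\eta_{\xi_1},\pm\eta_{\xi_2},\pm\eta_{\xi_3}$. Its $\gl_3$-component is the
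antisymmetric matrix $\pm\ad\eta_x$, with eigenvalues $0,\pm\mathrm i|\eta_x|$.
In particular $\rho(\At)$ acts block triangularly, and
\begin{equation}\label{eq:traces}
 \rho\bigl(s_l(\At)\bigr)=0\qquad\text{for all }l\ge1 .
\end{equation}

\begin{lemma}\label{lem:residue}
For odd $k\ge3$ one has
\[
 \Res s_k(\At)=\pm k\,|\eta_x|^{k-3}\,
 \frac{\eta_{\xi_1}\eta_{\xi_2}\eta_{\xi_3}}{y_1y_2y_3}\neq0 .
\]
\end{lemma}

\begin{proof}
Put $m_i=a_1+a_2+a_3-a_i$. These are, up to a common sign, the eigenvalues of a
diagonal matrix on constant bivectors. The polynomial
$\sum a_i^k-(\sum a_i)^k$ vanishes if some $m_i$ does. So
\[
 P=\frac{a_1^k+a_2^k+a_3^k-(a_1+a_2+a_3)^k}{m_1m_2m_3}
\]
is a symmetric polynomial, which we view as an invariant polynomial on $\gl_3$.
Evaluating at $(\lambda+\epsilon,0,-\lambda)$ and letting $\epsilon\to0$ gives
$P(\lambda,0,-\lambda)=-k\lambda^{k-3}$.

Let $W$ be the Chevalley--Eilenberg algebra of $\p$ with coefficients in the
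polynomials on $\p$. It is generated by the components $(g,y,b)$ of $S_2$ and
by the components $(a,\alpha,\beta)$ of a generic element $X\in\p$ of degree
zero, both listed in the order of the decomposition of $\p$. The differential
is $\delta X=-\{S_2,X\}$, and the $\alpha_i$ have degree $-1$. The assignment
$X\mapsto\At$ is a morphism of dg algebras $\kappa\colon W\to\mathcal A$.

\emph{Step 1.} The element
\[
 \psi=\frac{\alpha_1\alpha_2\alpha_3}{y_1y_2y_3}\,P(a)\in W_{\mathrm{loc}}
\]
is a cocycle. The terms of $\delta\psi$ containing $g$ cancel because $\psi$ is
$\gl_3$-invariant. The terms coming from $\{y,a\}$ in $\delta\alpha$ and from
$\{y,\beta\}$ in $\delta a$ vanish because each $y_i$ annihilates
$(y_1y_2y_3)^{-1}\in\mathcal H$. The term coming from $\{b,\alpha\}$ in
$\delta a$ contains four factors $\alpha_i$.

Choose a cocycle $\Psi\in\check C(W)$ with $\tp\Psi=\psi$. The differential of
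$\check C(W)$ preserves the polynomial degree in $X$, and it raises the total
polynomial degree in $g,y,b,\vartheta$ by one. So we may take $\Psi$
homogeneous of degrees $k$ and $0$ for these two gradings. Then $f=\pr\Psi$ is
a cocycle which involves only $X$. In other words, $f$ is an invariant
polynomial of degree $k$ on $\p$.

\emph{Step 2.} We compute $f$ on diagonal matrices. Setting $g$, $b$, $\beta$
and the off-diagonal entries of $a$ to zero gives a quotient dg algebra
$\overline W=\R[y_i,a_i,\alpha_i]$ with $\delta\alpha_i=\pm m_iy_i$. For
suitable signs,
\[
 P\cdot\prod_{i=1}^3\Bigl(m_i\pm\frac{\alpha_i\vartheta_i}{y_i}\Bigr)
\]
is a cocycle in $\check C(\overline W)$, since each factor is one. Its image
under $\tp$ is $\pm\psi$, so it is cohomologous to the image of $\pm\Psi$.
Apply $\pr$ and then set $y=\alpha=0$. This is a chain map to $\R[a_1,a_2,a_3]$
with zero differential. We obtain $f=\pm m_1m_2m_3P$ on diagonal matrices.

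\emph{Step 3.} An invariant polynomial $h$ on $\p$ which vanishes on diagonal
matrices is zero, compare \cite{Ser}. Indeed, it vanishes on $\gl_3$. Suppose
that its lowest non-zero component $h_j$ has degree $j\ge1$ in the odd
variables. Invariance under an odd element $Y$ shows that the derivative of
$h_j$ in the direction $\{Y,a\}$ vanishes. For generic $a\in\gl_3$ these
directions span the odd part of $\p$, so $h_j=0$, a contradiction. Therefore
$f=\pm(s_k-s_1^k)$.

\emph{Step 4.} The cocycle $\kappa(\Psi)$ lifts $f(\At)$, so
$\Res f(\At)=\rho(\kappa(\psi))$. By the description of $\rho(\At)$ and the
value of $P(\lambda,0,-\lambda)$, this is the expression in the lemma. Finally,
$s_1(\At)^{k-1}$ has excess $2k-4>0$. Hence $\Res s_1(\At)^k=0$ by
\eqref{eq:mult} and \eqref{eq:traces}.
\end{proof}

\begin{proposition}\label{prop:three}
Let $\sigma$ be a graph cocycle of odd loop order $k$ with $c_k(\sigma)\neq0$.
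Then $\sigma$ is not exact in $C_d$ for any $d\ge3$.
\end{proposition}

\begin{proof}
Restricting to polyvector fields in the first three variables, we may assume
$d=3$. For $\phi\in C_3$ let
\[
 \phi'(S;h)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\phi(S+\epsilon h),
 \qquad h\in\m^3 .
\]
For large $b$ this is an element of $C_3(\m^3/\m^b)$. The map
$\phi\mapsto\phi'$ commutes with $\delta$, preserves the excess and lowers the
degree by two.

A graph of $\sigma$ has $k+1$ vertices, so its valences are at most $k$. Thus
$\sigma'\in C_3(\m^3/\m^{k+1})$. Let $\Sigma\in C_3(\m^k/\m^{k+1})$ be its
restriction to $h\in\m^k$. It is obtained by putting $h$ at a vertex of valence
$k$. Such a vertex is joined to all the others. Their valences add up to $3k$,
so they are all trivalent, and they form a disjoint union of cycles of lengths
at least three. Each spoke turns a copy of $S_3$ into $\At$. Contracting along
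a cycle of length $l$ then gives $\pm2s_l(\At)$. A single cycle occurs only for
the wheel. For $k=3$ its four vertices contribute equally by symmetry. Hence
\[
 \Sigma=\gamma_k\,c_k(\sigma)\,s_k(\At)
 +\bigl(\text{products of at least two factors $s_l(\At)$ with $l\ge3$}\bigr)
\]
with a constant $\gamma_k\ne0$. The products have zero residue by
\eqref{eq:mult} and \eqref{eq:traces}. So $\Res\Sigma\neq0$ by
Lemma~\ref{lem:residue}.

Suppose that $\sigma=\delta\lambda$. Then $\sigma'=\delta\lambda'$ in
$C_3(\m^3/\m^b)$ for some $b>k$, and the residue of $\sigma'$ vanishes in
$\mathcal H\otimes(\m^3/\m^b)^*$. By naturality it vanishes in the subspace
$\mathcal H\otimes(\m^3/\m^{k+1})^*$. Restricting to $\m^k/\m^{k+1}$ gives
$\Res\Sigma=0$, a contradiction.
\end{proof}

\subsection{Graph Cocycles Acting by Zero}

\begin{proposition}\label{prop:kernel}
For every $d$ there is a graph cocycle $\sigma$ with $[\sigma]\neq0$ in $\grt$
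which acts by zero on $\Tp(\R^d)$.
\end{proposition}

\begin{proof}
The action of a cocycle of loop order $k$ is an element of $C_d$. It is a
linear combination of products of $k+1$ generators whose exponents $|\alpha|$
add up to $2k$. The number of such products is at most the coefficient of
$q^{3k+1}$ in
\[
 \prod_{\alpha,J}\bigl(1-q^{1+|\alpha|}\bigr)^{-1}.
\]
This product converges for $|q|<1$, so that number is $O(\theta^k)$ for every
$\theta>1$. On the other hand, $\grt$ contains a free Lie algebra on generators
of loop orders $3$ and $5$. Its dimension in loop order $k=8n$ grows
exponentially with $n$. For large $n$, the action therefore has a kernel on any
complement of the coboundaries in the space of cocycles of loop order $k$.
\end{proof}

\section{Homotopic Globalizations}
\label{sec:glob}

\subsection{Preliminaries: Globalization Procedure}

\begin{definition}
A formality $U$ on $\R^d$ is \emph{admissible} if
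\begin{itemize}
\item $U_1$ is the HKR map;
\item all $U_n$ have constant coefficients and are $GL_d$-equivariant;
\item for $n\ge2$, the map $U_n$ vanishes if all arguments are vector fields,
or if one argument is an affine vector field.
\end{itemize}
\end{definition}

Kontsevich's formality $K$ is admissible \cite[Section~7]{K03}. For a constant
vector field, note that its vertex has a single edge, which supplies only a
one-form in the two coordinates of that vertex, so the weight is zero. If
$\sigma$ is a graph cocycle, then $K^\sigma=K\circ\exp\sigma$ is admissible
too, compare \cite{Jost}. Indeed, $\sigma$ differentiates each argument at
least three times, and in arity $k+1$ it lowers the degree in $\xi$ by
$2k>k+1$.

A \emph{globalization datum} $\varphi$ is a formal exponential map, that is, a
smooth family of $\infty$-jets of maps $(T_pM,0)\to(M,p)$ with derivative the
identity. These are the sections of Kontsevich's bundle $M^{\mathrm{aff}}$.
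Dolgushev's data $(\nabla,r)$ determine one through the Fedosov Taylor series
of functions.

Let $\mathcal T$ and $\mathcal D$ be the bundles of formal fibrewise polyvector
fields and polydifferential operators. A datum gives them a flat connection,
which in a local frame of $TM$ is $\mathrm d+[B,\cdot]$ for a one-form $B$ with
values in formal vector fields. Write $\tau$ for Taylor expansion along
$\varphi$. For admissible $U$ one obtains
\[
 \Tp(M)\xrightarrow{\ \tau\ }\Omega(M,\mathcal T)\xrightarrow{\ U^B\ }
 \Omega(M,\mathcal D)\xleftarrow{\ \tau\ }\Dp(M),
\]
where $U^B$ is the fibrewise morphism twisted by $B$; see
\cite[Section~7]{K03} and \cite{D05}. A cochain with values in
$\Omega(M,\mathcal D)$ is called local if its Taylor coefficients along the
fibres are local and its order in the fibre derivatives is locally bounded. The
right-hand map $\tau$ is part of a contraction given by the Fedosov homotopy,
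which acts on Taylor coefficients by differential operators
\cite[Section~4.2]{KS}. Hence it induces a quasi-isomorphism on local cochains
of each arity. The Goldman--Millson theorem then gives a local
$L_\infty$-morphism $U_\varphi$, unique up to homotopy, such that
\begin{equation}\label{eq:glob}
 \tau\circ U_\varphi\sim U^B\circ\tau .
\end{equation}
Taking the part of form degree zero and evaluating along the zero section shows
that $U_\varphi$ is a formality.

Equation \eqref{eq:glob} defines the class of Kontsevich's globalization. It
also holds for Dolgushev's by \cite[Lemma~1]{D07}. If $P$ is a local left
inverse of $\tau$, such as the projection used in \cite{KS}, then
\eqref{eq:glob} gives $U_\varphi\sim P\circ U^B\circ\tau$. The next statement
therefore shows that all these constructions agree. For $U=K$ and Dolgushev's
data it is the theorem of \cite{KS}, with local homotopies. The argument is the
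one indicated by Kontsevich in \cite[Section~7]{K03}; see \cite{VdB} for the
algebraic setting.

\begin{proposition}\label{prop:indep}
The class of $U_\varphi$ is independent of $\varphi$ and natural with respect
to local diffeomorphisms. For $M=\R^d$ it is the class of $U$.
\end{proposition}

\begin{proof}
Compose two data with the inverse of an auxiliary exponential map. They become
formal fibrewise diffeomorphisms tangent to the identity, which can be
interpolated linearly. So they are joined by a smooth family $\varphi_t$ with
$t\in I=[0,1]$. This family gives flat connections over $M\times I$, and hence
the diagram above with $\Omega(M\times I,\cdot)$ in place of $\Omega(M,\cdot)$.
The map $\tau\colon\Dp(M)\to\Omega(M\times I,\mathcal D)$ is still a
quasi-isomorphism on local cochains. To see this, filter by the degree in
$\mathrm dt$, apply the Fedosov contraction with parameter $t$, and use the
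Poincar\'e lemma on $I$. Thus there is a single $F$ which satisfies
\eqref{eq:glob} over $M\times I$. Restricting to $t=0$ and $t=1$ gives
$U_{\varphi_0}\sim F\sim U_{\varphi_1}$.

Naturality follows, since data and local homotopies pull back along local
diffeomorphisms. For the standard datum on $\R^d$, the form $B$ takes values in
constant vector fields. Then $U^B=U$ and $U^B\circ\tau=\tau\circ U$.
\end{proof}

\subsection{Curves and Surfaces}

\begin{theorem}\label{thm:surfaces}
Let $d\le2$.
\begin{enumerate}
\item For a manifold $M$ of dimension $d$, the homotopy classes of formalities
form a torsor over the abelian group $\mathfrak a(M)$, and there is a natural
exact sequence
\[
 0\longrightarrow H^2(M,\R)\longrightarrow\mathfrak a(M)
 \longrightarrow H^1(M,\R)\longrightarrow0 .
\]
\item There is exactly one assignment of a homotopy class of formalities to
each $d$-manifold which is natural with respect to local diffeomorphisms.
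\item One has $U_\varphi\sim U'_{\varphi'}$ for all admissible $U,U'$ and all
data $\varphi,\varphi'$.
\end{enumerate}
\end{theorem}

\begin{proof}
The complexes $\mathcal C_w$ are bounded below and consist of fine sheaves. So
there is a spectral sequence from $H^i(M,\mathcal H^j_w)$ to
$H^{i+j}(\mathcal C_w(M))$, where $\mathcal H^j_w$ are the cohomology sheaves.
By Lemma~\ref{lem:GF} and Proposition~\ref{prop:two}, we have
$\mathcal H^j_w=0$ for $j\le2$ and $w\ge1$. Hence only $w=0$, that is arity
two, contributes to \eqref{eq:aM}, and $\mathfrak a(M)$ is abelian.

In weight zero, $\mathcal H^2_0=0$, and $\mathcal H^0_0$ is the constant sheaf
spanned by $1$. The sheaf $\mathcal H^1_0$ is spanned by the divergence with
respect to a positive density. This is a global cocycle, and multiplying the
density by $e^f$ changes it by $\pm\delta f$. So $\mathcal H^1_0$ is the
constant sheaf $\R$, with trivial action of diffeomorphisms, and the
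differential $H^0(M,\mathcal H^1_0)\to H^2(M,\mathcal H^0_0)$ vanishes. This
gives the exact sequence, and Lemma~\ref{lem:torsor} completes (1).

Every admissible $U$ gives a natural assignment by
Proposition~\ref{prop:indep}. So (2) and (3) follow once we show that a natural
family $a_M\in\mathfrak a(M)$ vanishes. Pull-back along a finite covering is
injective on $\mathfrak a$, since one can average a primitive over the sheets.
We may thus assume that $M$ is connected and orientable. As
$\mathfrak a(\R^d)=0$, we have $a_M=0$ for open subsets $M$ of $\R^d$. For the
circle, a reflection acts by $-1$ on $\mathfrak a(M)=H^1(M,\R)$, so $a_M=0$.

On a surface, $H_1(M)$ is generated by embedded circles, and these have annular
neighbourhoods. Hence $a_M$ maps to zero in $H^1(M,\R)$ and lies in
$H^2(M,\R)$. This group vanishes unless $M$ is closed. A closed orientable
surface has an orientation reversing diffeomorphism, which gives $a_M=-a_M$.
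\end{proof}

Homotopic formalities induce the same map on equivalence classes of
Maurer--Cartan elements \cite{BDW,KS}. This yields:

\begin{corollary}
On a surface, the bijection between classes of formal Poisson structures and
classes of star products depends neither on the globalization datum nor on the
admissible formality.
\end{corollary}

\subsection{Dependence on the Local Formality}

\begin{theorem}\label{thm:main}
Let $M$ be a manifold of dimension $d\ge1$ with data $\varphi,\varphi'$, and
let $\sigma,\sigma'$ be graph cocycles.
\begin{enumerate}
\item If $K^\sigma_\varphi\sim K^{\sigma'}_{\varphi'}$, then
$[\sigma]-[\sigma']\in\mathfrak n_d$. For $d\ge3$ this implies
$c_k(\sigma)=c_k(\sigma')$ for all odd $k\ge3$.
\item Conversely, let $[\sigma]-[\sigma']\in\mathfrak n_d$. If $d\le3$, or if
$M$ has a parallelizable finite covering, then
$K^\sigma_\varphi\sim K^{\sigma'}_{\varphi'}$.
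\item There is a graph cocycle $\nu$, depending only on $d$, with $[\nu]\neq0$
and $K^\nu_\varphi\sim K_{\varphi'}$.
\end{enumerate}
In particular, $\mathfrak n_d=\grt$ for $d\le2$, while for $d\ge3$ the ideal
$\mathfrak n_d$ is non-zero and has infinite codimension.
\end{theorem}

\begin{proof}
For (1), restrict the homotopy to a chart diffeomorphic to $\R^d$. By
Proposition~\ref{prop:indep} we get $K\circ\exp\sigma\sim K\circ\exp\sigma'$ on
$\R^d$. By Lemmas~\ref{lem:torsor} and~\ref{lem:GF}, all components of
$\sigma-\sigma'$ are exact in $C_d$. Now apply Proposition~\ref{prop:three}.

For (2), the case $d\le2$ is part of Theorem~\ref{thm:surfaces}. Orientable
three-manifolds are parallelizable, so in all other cases $M$ has a
parallelizable finite covering. Pull-back along it is injective on
$\mathfrak a(M)$, so by Lemma~\ref{lem:torsor} we may assume that $M$ itself is
parallelizable. We may also assume $\varphi=\varphi'$.

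Write $\exp\sigma=\exp\sigma'\circ\exp\nu$ with a graph cocycle $\nu$. Since
$\mathfrak n_d$ is a closed ideal, we have $[\nu]\in\mathfrak n_d$. Thus
$\nu=\delta\lambda$ for a series $\lambda$ of elements of $C_d$. The component
of $\lambda$ of arity $k\ge3$ lowers the degree in $\xi$ by $2k-1>k$, so it
vanishes if all its arguments are vector fields.

A global frame makes $B$ a global one-form. It also lets cochains with constant
coefficients act fibrewise on $\Omega(M,\mathcal T)$, commuting with
$\mathrm d$. We can therefore twist $\lambda$ by $B$, and the twisted cochain
$\lambda^B$ has no term of arity zero. Twisting is conjugation with
multiplication by $\exp B$, so $\nu^B=[Q^B,\lambda^B]$, where $Q^B$ is the
codifferential of $\Omega(M,\mathcal T)$. For the same reason,
$(K^\sigma)^B=(K^{\sigma'})^B\circ\exp\nu^B$. Hence
\[
 t\longmapsto (K^{\sigma'})^B\circ\exp(t\nu^B)\circ\tau
\]
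is a local homotopy from $(K^{\sigma'})^B\circ\tau$ to
$(K^\sigma)^B\circ\tau$. The claim follows from \eqref{eq:glob}.

For (3), take $\nu$ from Proposition~\ref{prop:kernel}. Then $K^\nu=K$ in
dimension $d$, and Proposition~\ref{prop:indep} applies. The last assertion
follows from Proposition~\ref{prop:two}, from (1) and (3), and from the
existence of cocycles with $c_k\ne0$ for every odd $k\ge3$.
\end{proof}

\begin{remark}
For $M=\R^d$, part (1) remains true for arbitrary multilinear homotopies, as
used in \cite{KS}, because Lemmas~\ref{lem:torsor} and~\ref{lem:GF} cover that
case. So for each $d\ge3$, independence of the local formality fails for that
notion of homotopy too.
\end{remark}

\section{Final Remarks}
\label{sec:final}

The functional $c_k$ vanishes on commutators, since a wheel has no proper
subgraph with all valences at least three. By \cite{OAI,W26}, the Lie algebra
$\grt$ is topologically free on one generator in each odd loop order $k\ge3$.
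The common kernel of the $c_k$ is thus the closed commutator ideal, and
Theorem~\ref{thm:main} gives
\[
 \grt=\mathfrak n_1=\mathfrak n_2\supsetneq\overline{[\grt,\grt]}
 \supseteq\mathfrak n_3\supseteq\mathfrak n_4\supseteq\cdots,
 \qquad \mathfrak n_d\ne0\ \text{ for all }d .
\]

Several questions are not answered here. We have not determined
$\mathfrak n_d$ for any $d\ge3$. We do not know whether the covering hypothesis
in Theorem~\ref{thm:main}(2) can be dropped for $d\ge4$, where Pontryagin
classes might obstruct the gluing of local homotopies. On manifolds other than
$\R^d$ we have not excluded non-local homotopies. Finally, formalities that are
not homotopic may still induce the same map on classes of Poisson structures.
Our results therefore do not provide a Poisson structure on which $\grt$ acts
non-trivially, a problem mentioned in \cite{DRW}.

\begin{thebibliography}{99}

\bibitem{BB} P.~Baum, R.~Bott, \emph{Singularities of holomorphic foliations},
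J. Differential Geom. 7 (1972), 279--342.

\bibitem{Bou} A.~Bouisaghouane, \emph{The Kontsevich tetrahedral flow in 2D: a
toy model}, arXiv:1702.06044.

\bibitem{Brown} F.~Brown, \emph{Mixed Tate motives over $\mathbb Z$}, Ann. of
Math. 175 (2012), 949--976.

\bibitem{BDW} H.~Bursztyn, V.~Dolgushev, S.~Waldmann, \emph{Morita equivalence
and characteristic classes of star products}, J. Reine Angew. Math. 662 (2012),
95--163.

\bibitem{D05} V.~Dolgushev, \emph{Covariant and equivariant formality
theorems}, Adv. Math. 191 (2005), 147--177.

\bibitem{D07} V.~Dolgushev, \emph{Erratum to: ``A proof of Tsygan's formality
conjecture for an arbitrary smooth manifold''}, arXiv:math/0703113.

\bibitem{D11} V.~Dolgushev, \emph{Stable formality quasi-isomorphisms for
Hochschild cochains}, arXiv:1109.6031.

\bibitem{DR} V.~Dolgushev, C.~Rogers, \emph{A version of the Goldman--Millson
theorem for filtered $L_\infty$-algebras}, J. Algebra 430 (2015), 260--302.

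\bibitem{DRW} V.~Dolgushev, C.~Rogers, T.~Willwacher, \emph{Kontsevich's graph
complex, GRT, and the deformation complex of the sheaf of polyvector fields},
Ann. of Math. 182 (2015), 855--943.

\bibitem{Fuks} D.~B.~Fuks, \emph{Cohomology of Infinite-Dimensional Lie
Algebras}, Consultants Bureau, 1986.

\bibitem{Jost} C.~Jost, \emph{Globalizing $L_\infty$-automorphisms of the
Schouten algebra of polyvector fields}, arXiv:1201.1392.

\bibitem{KJS} A.~V.~Kiselev, M.~S.~Jagoe Brown, F.~Schipper, \emph{Kontsevich
graphs act on Nambu--Poisson brackets, I. New identities for Jacobian
determinants}, arXiv:2409.18875.

\bibitem{K97} M.~Kontsevich, \emph{Formality conjecture}, in: Deformation
Theory and Symplectic Geometry (Ascona, 1996), Kluwer, 1997, 139--156.

\bibitem{K99} M.~Kontsevich, \emph{Operads and motives in deformation
quantization}, Lett. Math. Phys. 48 (1999), 35--72.

\bibitem{K03} M.~Kontsevich, \emph{Deformation quantization of Poisson
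manifolds}, Lett. Math. Phys. 66 (2003), 157--216.

\bibitem{KS} A.~Kraft, J.~Schnitzer, \emph{The homotopy class of twisted
$L_\infty$-morphisms}, arXiv preprint, February 2021.

\bibitem{OAI} OpenAI, \emph{The Deligne--Drinfeld conjecture}, preprint, 2026.

\bibitem{Ser} A.~Sergeev, \emph{The invariant polynomials on simple Lie
superalgebras}, Represent. Theory 3 (1999), 250--280.

\bibitem{VdB} M.~Van den Bergh, \emph{On global deformation quantization in the
algebraic case}, J. Algebra 315 (2007), 326--395.

\bibitem{W14} T.~Willwacher, \emph{Stable cohomology of polyvector fields},
arXiv:1110.3762.

\bibitem{W15} T.~Willwacher, \emph{M.~Kontsevich's graph complex and the
Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. 200 (2015), 671--760.

\bibitem{W26} T.~Willwacher, \emph{The Deligne--Drinfeld conjecture after
OpenAI}, arXiv:2610.15592.

\end{thebibliography}

\end{document}
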